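\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf 1}
\newcommand{\hS}{\hat\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\title{\bf EM learns mixtures of pairwise differences optimally\\ for every signal and every noise level}
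\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expectation-maximization (EM) algorithm for locating $d$ points on a line from $N$ noisy, randomly sampled distances. Dhawan, Mao and Pananjady proved that it converges locally when $N\ge d^{1+\alpha}$, the points are well spread, and the noise level $\sigma$ is small. We show that for every configuration and every $\sigma$, the problem is governed by one signal-to-noise parameter $\gamma\in(0,1]$. Once $N\gtrsim\gamma^{-2}d\log N$, EM converges locally and linearly, its limit has entrywise error $O(\sigma\sqrt{d\log N/(\gamma N)})$, and its squared $\ell_2$ error is asymptotic to the Cram\'er--Rao bound. Lower bounds around each configuration show that the $\ell_2$ constant is exact and, for $N$ polynomial in $d$, that the sample size and the entrywise rate have the optimal order. We also give an efficient initialization that needs no further assumption, and prove that random initialization can fail with probability close to one.
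\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{mixture of pairwise differences}, one observes
\begin{equation}\label{eq:model}
y_r=z_r\,x_r^\top\theta^*+\eps_r,\qquad x_r=e_{i_r}-e_{j_r},\qquad r=1,\dots,N,
\end{equation}
and wishes to estimate $\theta^*\in\R^d$. The pairs $(i_r,j_r)$ are known, the signs $z_r$ are hidden, and $\eps_r\sim\cN(0,\sigma^2)$. This is both a symmetric mixture of linear regressions with sparse covariates and a noisy distance geometry problem on the line.

The closest earlier work is that of \citet{DMP}, which to our knowledge has the best existing guarantees for this model. Their main theorems concern the class
\[
\Theta(\beta):=\{\theta\in\R^d:\ \bone^\top\theta=0,\ \ \theta_j-\theta_i\ge\beta(j-i)/d\ \text{ for all } i<j\}.
\]
If $N\ge d^{1+\alpha}$ for a fixed $\alpha>0$ and $\sigma\le c\beta$, they show that EM started within $\ell_\infty$ distance $c\beta$ of $\theta^*$ converges linearly and has entrywise error $O(\sigma\sqrt{d\log N/N})$. A variant allows $N\ge d\log^Cd$, but needs $\sigma\lesssim\beta/\log^{5/2}d$ and initial error $O(\beta/\log^3d)$. When $\sigma\ll\beta/\log^2N$, they prove that the limit has the $\ell_2$ error of least squares with known signs. Their simulations indicate that this constant is not attained at higher noise, and that random initialization is unreliable. They propose a spectral initialization without analyzing it.

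Related models suggest that more should be true. With Gaussian covariates, EM is understood locally \citep{BWY} and is rate-optimal at all signal-to-noise ratios \citep{KHC}. Without noise, $O(d\log d)$ random distances determine any $d$ distinct points on a line \citep{BT,GIMPS}, and convex programming recovers incoherent configurations from $O(d\log^2d)$ distances \citep{TL}. Exact $\ell_2$ constants are known for phase synchronization \citep{GZ} and for the Bradley--Terry--Luce model \citep{GSZ}. None of these results covers \eqref{eq:model}.

\subsection{Contributions and organization}

First, we prove linear convergence and an entrywise bound with no separation condition, no bound on $\theta^*$, and no restriction on $\sigma$ (Theorem~\ref{thm:main}). For $\theta^*\in\Theta(\beta)$ and $\sigma=O(\beta)$, the required sample size is of order $d\log d$. Second, we find the exact $\ell_2$ error under the same conditions (Theorem~\ref{thm:l2}). Third, we remove the need for a warm start (Theorem~\ref{thm:init}). Fourth, we prove matching lower bounds around every $\theta^*$ (Theorem~\ref{thm:lower}). Finally, we enlarge the basin of attraction on $\Theta(\beta)$ (Theorem~\ref{thm:sep}), so that the convergence theorem of \citet{DMP} becomes a special case.

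Section~\ref{sec:background} sets up the problem and Section~\ref{sec:results} states the theorems. Section~\ref{sec:discuss} gives two negative results and lists what remains open. Section~\ref{sec:tech} outlines the arguments, which are carried out in Section~\ref{sec:analysis} and the appendices.

\subsection{Notation}

We assume $d\ge3$ and put $n:=2N/(d-1)$, which is about the number of samples involving a given index. Let $\cH:=\bone^\perp$, and let $\Pi$ be the orthogonal projection onto $\cH$. For a matrix $M$, we write $\|M\|$ for the spectral norm, $M^\dag$ for the pseudoinverse, and $\|M\|_\infty$ for the norm of $M$ as an operator on $(\cH,\|\cdot\|_\infty)$. If $M\succeq0$, then $\|v\|_M^2:=v^\top Mv$. Since $\theta^*$ is identifiable only up to sign, we also use $\dist_p(\theta,\theta'):=\min_\pm\|\theta\pm\theta'\|_p$.

\section{Background and problem formulation}\label{sec:background}

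The following assumption is in force throughout.

\begin{assumption}
The pairs $(i_r,j_r)$ are uniform on $\{(i,j):1\le i<j\le d\}$, the signs $z_r$ are uniform on $\{\pm1\}$, and $\eps_r\sim\cN(0,\sigma^2)$, all independently. The level $\sigma>0$ is known, and $\theta^*\in\cH\setminus\{0\}$.
\end{assumption}

Our upper bounds depend only on the law of $(x_r,|y_r|)$, so they hold for any signs independent of the noise. The EM sequence is $\theta^{(t+1)}=\hat Q(\theta^{(t)})$, where
\[
\hS:=\frac1n\sum_{r=1}^Nx_rx_r^\top,\qquad
\bar Q(\theta):=\frac1n\sum_{r=1}^N\tanh\Big(\frac{y_rx_r^\top\theta}{\sigma^2}\Big)y_rx_r,\qquad
\hat Q(\theta):=\hS^\dag\bar Q(\theta).
\]
The same sample is used at every step.

Let $p_\mu$ be the density of $\frac12\cN(\mu,1)+\frac12\cN(-\mu,1)$, and let $J(\mu)$ be the Fisher information of this family. With $\mu_{ij}:=(\theta^*_i-\theta^*_j)/\sigma$, define
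\[
\gamma:=\frac1{d^2}\sum_{i,j=1}^d\min\{\mu_{ij}^2,1\},\qquad
\cI:=\frac1d\sum_{i<j}J(\mu_{ij})(e_i-e_j)(e_i-e_j)^\top,\qquad
V:=\frac{\sigma^2}{n}\tr(\cI^\dag).
\]
The Fisher information of the sample is $n\cI/\sigma^2$, so $V$ is the Cram\'er--Rao bound. For $\theta^*\in\Theta(\beta)$, we have $\gamma\ge\frac17\min\{\beta^2/\sigma^2,1\}$.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$, and for each $D>0$ there are $C_0,C_1>0$, such that the following holds. Suppose that
\begin{equation}\label{eq:N}
N\ge C_0\,\gamma^{-2}\,d\log N ,
\end{equation}
and let $\tau:=\sigma\sqrt{d\log N/(\gamma N)}$. Fix $\theta^{(0)}$ in the ball $\{\theta\in\cH:\|\theta-\theta^*\|_\infty\le c_0\sigma\sqrt\gamma\}$. With probability at least $1-N^{-D}$:
\begin{itemize}
\item $\hat Q$ has exactly one fixed point $\hat\theta$ in this ball, and $\|\hat\theta-\theta^*\|_\infty\le C_1\tau$;
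\item $\|\theta^{(t)}-\theta^*\|_\infty\le C_1(1-c_0\gamma)^t\|\theta^{(0)}-\theta^*\|_\infty+C_1\tau$ for all $t\ge0$;
\item $\|\theta^{(t)}-\hat\theta\|_2\le2(1-c_0\gamma)^t\|\theta^{(0)}-\hat\theta\|_2$ for all $t\ge0$.
\end{itemize}
\end{theorem}

The entries of $\theta^*$ may be tied, clustered, or arbitrarily far apart. On $\Theta(\beta)$, it suffices that $N\gtrsim(1+\sigma/\beta)^4d\log N$, and then $\tau\lesssim(\sigma+\sigma^2/\beta)\sqrt{d\log N/N}$.

\begin{theorem}\label{thm:l2}
Along any sequence of instances that satisfy \eqref{eq:N} and have $d\to\infty$,
\[
\|\hat\theta-\theta^*\|_2^2\,/\,V\longrightarrow1\qquad\text{in probability.}
\]
\end{theorem}

To compare with \citet{DMP}, let $\theta^*\in\Theta(\beta)$. Lemma~\ref{lem:scalar} gives $1-J(\mu)\le1/(1+2\mu^2)$, so $\|\Pi-\cI\|\lesssim\sigma/\beta$. Also $\tr(\hS^\dag)\ge d-1$ when $\hS$ is invertible on $\cH$, because $\tr(\hS)=d-1$. Their bound $(1+o_p(1))\sigma^2\tr(\hS^\dag)/n$ therefore holds as soon as $\sigma=o(\beta)$ and $N\ge Cd\log N$. If instead $\|\theta^*\|_\infty=O(\sigma)$, then $\cI\preceq(1-c)\Pi$ for some $c>0$. The hidden signs then cost at least a constant factor, which Theorem~\ref{thm:l2} identifies.

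The fixed point can be reached without prior knowledge of $\theta^*$ or $\gamma$.

\begin{theorem}\label{thm:init}
There is a randomized algorithm that takes the sample and $\sigma$ as input and has the following property. Let $B:=\log(3+\|\theta^*\|_\infty/\sigma)$, and assume \eqref{eq:N} with $C_0=C_0(D)$ large enough. With probability at least $1-BN^{-D}$, it returns a point $\theta^{(0)}$ whose EM sequence satisfies, for one choice of sign,
\[
\|\theta^{(t)}\pm\hat\theta\|_2\le(1-c_0\gamma)^t\,\sigma/N\qquad\text{for all }t\ge0 .
\]
On this event it computes one leading eigenvector, solves $O(NB)$ convex quadratic programs, and performs $\mathrm{poly}(N,B)$ further elementary operations.
\end{theorem}

The next theorem applies to all estimators, including those that are told the center $\theta^*$ of the neighborhood. Here $\gamma$ and $V$ are evaluated at $\theta^*$, and $\theta$ ranges over $\cH$.

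\begin{theorem}\label{thm:lower}
There are absolute constants $c,d_0>0$ such that every estimator $\tilde\theta$ satisfies the following.
\begin{itemize}
\item[(a)] If $d\ge d_0$ and $h:=\sigma\min\{c\sqrt{d\log d/(\gamma N)},\sqrt\gamma/3\}$, then
\[
\sup_{\|\theta-\theta^*\|_\infty\le h}\p_\theta\{\dist_\infty(\tilde\theta,\theta)\ge h/2\}\ge1/2 .
\]
\item[(b)] For each $\varepsilon\in(0,1)$ there are $K,p>0$, depending only on $\varepsilon$, such that if $n\gamma^2\ge K^4$, then
\[
\sup_\theta\E_\theta\dist_2(\tilde\theta,\theta)^2\ge(1-\varepsilon)V,\qquad
\sup_\theta\p_\theta\{\dist_2(\tilde\theta,\theta)^2\ge(1-\varepsilon)V\}\ge p,
\]
where the suprema are over $\|\theta-\theta^*\|_\infty\le2K\sigma/\sqrt{n\gamma}$.
\end{itemize}
\end{theorem}

By (b), the constant in Theorem~\ref{thm:l2} is optimal. By (a), the rate $\tau$ is optimal when $\log N\asymp\log d$. Part (a) also shows that order $\gamma^{-2}d\log d$ samples are needed just to reach entrywise accuracy $\sigma\sqrt\gamma/6$, the scale of the basin in Theorem~\ref{thm:main}.

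That basin shrinks as $\sigma\to0$. Under separation there is a basin that does not. Let
\[
L:=1+\frac{\log d}{\log\big(N/(d\log N)\big)} .
\]

\begin{theorem}\label{thm:sep}
For each $D>0$ there are $c_2,C_2>0$ such that the following holds. Let $\theta^*\in\Theta(\beta)$, $N\ge C_2d\log N$ and $\sigma\le c_2\beta/L$. With probability at least $1-N^{-D}$, simultaneously for all $\theta^{(0)}\in\cH$ with $\|\theta^{(0)}-\theta^*\|_\infty\le c_2\beta/L$,
\[
\|\theta^{(t)}-\hat\theta\|_\infty\le2^{-t}\|\theta^{(0)}-\hat\theta\|_\infty\qquad\text{for all }t\ge0 .
\]
\end{theorem}

If $\sigma>c_2\beta/L$, the radius in Theorem~\ref{thm:main} is already $\gtrsim\beta/L$. We always have $L\le1+\log d$. For $N\ge d^{1+\alpha}$ we have $L=O_\alpha(1)$, which recovers Theorem~1 of \citet{DMP}.

\section{Examples and discussion}\label{sec:discuss}

The two propositions in this section are proved in Appendix~\ref{app:examples}.

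\subsection{Random initialization}

\citet{DMP} conjecture that some condition on the starting point is necessary. We confirm this for the random initialization used in their experiments, on a configuration with a few outlying points.

\begin{proposition}\label{prop:random}
For each $\alpha>0$ there is $R>0$ with the following property. Fix $k\ge2$, and let $\theta^*\in\Theta(1)$ be the centered version of $(i/d+R\,\bone\{i>d-k\})_{i\le d}$. Let $\sigma\le1$ and $N\ge d^{1+\alpha}$. Obtain $\theta^{(0)}$ by centering i.i.d.\ uniform variables on $[-\frac12,\frac12]$, independent of the sample. As $d\to\infty$, with probability at least $1-2(0.9)^k-o(1)$, we have $\dist_\infty(\theta^{(t)},\theta^*)\ge R/5$ for all $t\ge1$.
\end{proposition}

\subsection{The size of the basin}

One might hope to replace $L$ by a constant in Theorem~\ref{thm:sep}. This is false at nearly linear sample size: one EM step can turn a small constant error into an unbounded one.

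\begin{proposition}\label{prop:basin}
Let $\theta^*$ be the centered version of $(i/d)_{i\le d}$, let $N=\lceil d\log^2d\rceil$, and fix $\Delta\in(0,\frac1{10})$. If $\sigma\to0$ fast enough as $d\to\infty$, then with probability $1-o(1)$,
\[
\sup_{\theta\in\cH:\ \|\theta-\theta^*\|_\infty\le\Delta}\|\hat Q(\theta)-\theta^*\|_\infty\ge c\,\Delta^2\frac{\log d}{\log\log d}
\]
for an absolute constant $c>0$.
\end{proposition}

\subsection{Remaining questions}

The bad point in Proposition~\ref{prop:basin} depends on the design. We do not know whether a \emph{fixed} starting point at distance $c\beta$ suffices when $\sigma\ll\beta$ and $N=d^{1+o(1)}$. We also do not determine the best constant in \eqref{eq:N}, whether $\hat\theta$ maximizes the likelihood globally, or how random initialization behaves for equally spaced points.

\section{Proof techniques}\label{sec:tech}

\subsection{Contraction without separation}

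\citet{DMP} obtain an $\ell_\infty$ contraction from a bound on $\|\hS^\dag\|_\infty$ and from the fact that, under separation, few signs are ambiguous. In our setting most signs may be ambiguous. We use instead that $\min\{|\mu_{ij}|,1\}$ satisfies the triangle inequality. This alone makes $\cI$ comparable on $\cH$ to its diagonal (Lemma~\ref{lem:geometry}), and so gives a spectral gap of order $\gamma$. After the nonlinearity is modified away from $\theta^*$, EM becomes a global $\ell_2$ contraction.

To show that the iterates never reach the modified region, we use leave-one-out sequences, as in \citet{ZB}, \citet{CFMW} and \citet{MWCC}; see \citet{WZ} for auxiliary sequences in the analysis of EM. Each coordinate $m$ has its own restoring rate $\gamma_m$, possibly much larger than $\gamma$. The key point is that every error term in coordinate $m$ is also proportional to $\gamma_m$.

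\subsection{Expansion and initialization}

\citet{DMP} expand $\hat Q$ around $\theta^*$ and show that its derivative is negligible at low noise. We keep the derivative, which replaces $\hS$ by $\cI$, and compare $\hat\theta-\theta^*$ with a linear function of the score. Our lower bound in $\ell_2$ uses the van Trees inequality, as in \citet{GZ} and \citet{GSZ}.

For initialization, we add artificial noise until most points lie within one noise standard deviation of each other. We estimate each point's distance to the center of this cluster, and find its side from a nearly rank-one matrix with bounded summands. We then remove the added noise in stages, in the spirit of annealed EM \citep{UN}.

\section{Analysis of the EM algorithm}\label{sec:analysis}

We rescale so that $\sigma=1$. Since $\hat Q$ depends on $y_r$ only through $|y_r|$, we may take $y_r=\mu_r+\eps_r$ with $\mu_r:=x_r^\top\theta^*$. Let $\kappa>0$ be a small absolute constant, fixed in Section~\ref{sec:conv}. Until then, $c$ and $C$ denote absolute constants that do not depend on $\kappa$. Put
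\[
\ell:=(D+6)\log N,\qquad\delta:=\sqrt{\ell/n},\qquad\eta:=\kappa\sqrt\gamma,\qquad\tau_0:=\delta/\sqrt\gamma .
\]
By the choice of $C_0$ in \eqref{eq:N}, we can make $\delta/\gamma$ as small as we wish. We always assume $\delta\le\kappa^2\gamma$, so in particular $N\ge n\ge\ell/\kappa^4$.

\subsection{Preliminaries}

Let $\cR_m$ be the set of samples $r$ with $m\in\{i_r,j_r\}$. Define
\[
\rho_{ij}:=\min\{|\mu_{ij}|,1\},\qquad\rho_r:=\rho_{i_rj_r},\qquad\gamma_i:=\frac1d\sum_j\rho_{ij}^2,\qquad\Gamma:=\diag(\gamma_1,\dots,\gamma_d),
\]
so that $\gamma$ is the average of the $\gamma_i$. Expectations are computed from the identity $\E\frac1n\sum_r\varphi(i_r,j_r)=\frac1d\sum_{i<j}\varphi(i,j)$. Let
\[
g(y,t):=y\tanh(yt),\qquad a(y,t):=\partial_tg(y,t)=y^2\sech^2(yt).
\]

\begin{lemma}\label{lem:scalar}
Let $Y=\mu+\eps$ with $\eps\sim\cN(0,1)$. Put $\rho:=\min\{|\mu|,1\}$ and $s:=g(Y,\mu)-\mu$.
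\begin{itemize}
\item[(a)] $\E s=0$, $\E s^2=1-\E a(Y,\mu)=J(\mu)$, and $|s|\le C\rho(1+\eps^2)$.
\item[(b)] $\frac23\rho^2\le\frac{2\mu^2}{1+2\mu^2}\le J(\mu)\le\min\{C\rho^2,1\}$.
\item[(c)] If $|t-\mu|\le h\le1$, then $0\le a(Y,t)\le C(1+\eps^2)$ and $|\partial_ta(Y,t)|\le C(\rho+h)(1+\eps^4)$.
\item[(d)] If $|\mu'-\mu|\le h\le1$, then $|J(\mu')-J(\mu)|\le Ch(\rho+h)$ and $\KL(p_{\mu'}\|p_\mu)\le Ch^2(\rho^2+h^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
All functions of $Y$ in the statement are even, so their expectations may be taken under $p_\mu$. We have $\partial_\mu\log p_\mu=s$ and $\partial^2_\mu\log p_\mu=a-1$, which gives the identities in (a). If $|\mu|\le1$, then $|s|\le|\mu|(Y^2+1)$. If $\mu>1$, then $|g(Y,\mu)-|Y||\le2|Y|e^{-2|Y|}\le1$, so $|s|\le1+|\eps|$. The case $\mu<-1$ is symmetric.

For (b), apply Cauchy--Schwarz to $\E[Y^2s]=\partial_\mu\E Y^2=2\mu$, using $\Var(Y^2)=2+4\mu^2$. The upper bound follows from (a).

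For (c), note that $\partial_ta=-2y^3\sech^2(yt)\tanh(yt)$. If $|\mu|\le2$, use $a\le Y^2$ and $|\partial_ta|\le2Y^4|t|$. Otherwise $|t|\ge1$, and both $a$ and $|\partial_ta|$ are bounded by a constant.

For (d), parts (a) and (c) give $|J'(\mu)|=|\E\,\partial_ta(Y,\mu)+\E[a(Y,\mu)s]|\le C\rho$. The function $t\mapsto\KL(p_{\mu'}\|p_t)$ and its derivative vanish at $\mu'$. By (b) and (c), its second derivative $1-\E_{\mu'}a(Y,t)$ is at most $C(\rho^2+h^2)$ between $\mu'$ and $\mu$.
\end{proof}

\begin{lemma}\label{lem:geometry}
For all $i,j$, we have $\gamma\le4\gamma_i$ and $\rho_{ij}^2\le2\gamma_i+2\gamma_j\le16\gamma_i\gamma_j/\gamma$. As quadratic forms on $\cH$,
\[
\tfrac1{42}\Gamma\preceq\cI\preceq C\,\Gamma .
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $\rho_{ij}^2\le2\rho_{ik}^2+2\rho_{jk}^2$. Averaging over $(i,j)$, or over $k$, proves the first claims.

Fix $v\in\cH$ and let $E_{ij}:=\rho_{ij}^2(v_i-v_j)^2$. For any $i,j,k$, at least one of $\rho_{ik}$ and $\rho_{jk}$ is at least $\rho_{ij}/2$. In either case,
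\[
\rho_{ij}^2(v_i-v_k)^2\le4E_{ik}+2E_{ij}+8E_{jk}.
\]
Sum over all triples and use $\sum_k(v_i-v_k)^2\ge dv_i^2$. This gives $\|v\|_\Gamma^2\le\frac{28}d\sum_{i<j}E_{ij}$. Conversely, $(v_i-v_j)^2\le2v_i^2+2v_j^2$ gives $\frac1d\sum_{i<j}E_{ij}\le2\|v\|_\Gamma^2$. Now apply Lemma~\ref{lem:scalar}(b).
\end{proof}

Let $s_r:=g(y_r,\mu_r)-\mu_r$ and $a_r:=a(y_r,\mu_r)$. Writing $[w]_\eta$ for the point of $[-\eta,\eta]$ nearest to $w$, define
\[
R_r(u):=\int_0^u\big(a(y_r,\mu_r+[w]_\eta)-a_r\big)\,dw,\qquad b_r:=\sup_u|R_r'(u)| .
\]
Then $g(y_r,\mu_r+u)=\mu_r+s_r+a_ru+R_r(u)$ for $|u|\le\eta$, and $a_r+R_r'\ge0$ everywhere. Set
\[
\xi:=\frac1n\sum_rs_rx_r,\qquad A:=\frac1n\sum_ra_rx_rx_r^\top,\qquad R(v):=\frac1n\sum_rR_r(x_r^\top v)x_r ,
\]
and let $\xi^{[m]}$ and $R^{[m]}$ be the corresponding sums over $r\in\cR_m$. The \emph{modified EM operator} on $\cH$ is $T(v):=\hS^\dag(\xi+Av+R(v))$. If $\hS$ is invertible on $\cH$, then
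\begin{equation}\label{eq:agree}
T(v)=\hat Q(\theta^*+v)-\theta^*\qquad\text{whenever }\|v\|_\infty\le\eta/2 .
\end{equation}

\begin{lemma}\label{lem:event}
On an event $\cE$ of probability at least $1-Cd^2e^{-\ell}$, for all $m$,
\[
\|\hS-\Pi\|+\|\hS-A-\cI\|\le C\delta,\qquad
\|\xi^{[m]}\|_2\le C\sqrt{\gamma_m}\,\delta,\qquad
\frac1n\sum_{r\in\cR_m}b_r\le C\kappa\gamma_m .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:bernstein} with $K=C$, using Lemma~\ref{lem:scalar} and $\E(1+\eps^2)^p\le C^pp!$. For the matrices, take $\nu=1$, and note that $(x_rx_r^\top)^p=2^{p-1}x_rx_r^\top$, $\E\hS=\Pi$ and $\E A=\Pi-\cI$. For the centered vector $\xi^{[m]}$, take $\nu=\gamma_m$. Finally, $b_r\le C(1+\eps_r^2)$ and $\E[b_r\mid x_r]\le C\eta(\rho_r+\eta)$. With $\nu=1$, the last sum is therefore at most $C(\eta\sqrt{\gamma_m}+\eta^2+\delta)\le C\kappa\gamma_m$.
\end{proof}

\subsection{Convergence analysis}\label{sec:conv}

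Fix $v^0\in\cH$ with $\|v^0\|_\infty\le\kappa^2\sqrt\gamma$, and define
\[
v^{t+1}:=T(v^t),\qquad q:=1-\gamma/800,\qquad\omega_t:=q^t\|v^0\|_\infty+\tau_0 .
\]
On $\cE$ we have $\frac12\Pi\preceq\hS\preceq2\Pi$ and $T(v)=v-\hS^\dag\nabla F(v)$, where
\[
F(v):=\frac12v^\top(\hS-A)v-\xi^\top v-\frac1n\sum_r\int_0^{x_r^\top v}R_r(u)\,du .
\]

\begin{lemma}\label{lem:contraction}
On $\cE$, the function $F$ is $\frac\gamma{200}$-strongly convex on $\cH$, and $T$ is a $(1-\frac\gamma{400})$-contraction in $\|\cdot\|_{\hS}$. Its fixed point $\hat v$ and its iterates satisfy
\[
\|\hat v\|_\Gamma\le C\sqrt{d\gamma}\,\tau_0,\qquad\|v^t\|_\Gamma\le C\sqrt{d\gamma}\,\omega_t .
\]
\end{lemma}

\begin{proof}
For every $w$, we have $\frac1n\sum_rb_r(x_r^\top w)^2\le\frac2n\sum_mw_m^2\sum_{r\in\cR_m}b_r\le C\kappa\|w\|_\Gamma^2$. Also $\delta I\preceq4\kappa^2\Gamma$. For small $\kappa$, Lemma~\ref{lem:geometry} and $a_r+R_r'\ge0$ thus give, on $\cH$ and for every $v$,
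\begin{equation}\label{eq:hessian}
\tfrac\gamma{200}I\preceq\tfrac1{50}\Gamma\preceq\nabla^2F(v)\preceq C\,\Gamma,\qquad\nabla^2F(v)\preceq\hS .
\end{equation}
The Jacobian of $T$ is self-adjoint for the $\hS$-inner product, and by \eqref{eq:hessian} its eigenvalues lie in $[0,1-\gamma/400]$. So $T$ is a contraction, and its fixed point minimizes $F$.

Since $\nabla F(0)=-\xi$ and $|\xi_m|\le\|\xi^{[m]}\|_2$, we get $\frac1{50}\|\hat v\|_\Gamma^2\le\xi^\top\hat v\le C\delta\sqrt d\,\|\hat v\|_\Gamma$. This is the bound on $\hat v$. Next, \eqref{eq:hessian} yields
\[
F(v)-F(T(v))\ge\tfrac14\|\nabla F(v)\|_2^2\ge\tfrac\gamma{400}\big(F(v)-F(\hat v)\big),
\]
as well as $F(v)-F(\hat v)\asymp\|v-\hat v\|_\Gamma^2$. Hence $\|v^t-\hat v\|_\Gamma\le Cq^t\|v^0-\hat v\|_\Gamma$. It remains to use $\|v^0\|_\Gamma\le\sqrt{d\gamma}\,\|v^0\|_\infty$.
\end{proof}

\begin{proposition}\label{prop:loo}
With probability at least $1-N^{-D-1}$, the event $\cE$ holds and $\|v^t\|_\infty\le C\omega_t$ for all $t\ge0$.
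\end{proposition}

\begin{proof}
\textbf{Part I: leave-one-out sequences.}
Fix $m$. Let $\cF_m$ be generated by the set $\cR_m$ and by the samples outside it. Given $\cF_m$, the samples in $\cR_m$ are independent, and each compares $m$ with a uniformly random other index. Let $\Sigma_m:=\E[\hS\mid\cF_m]$ and $A_m:=\E[A\mid\cF_m]$, and define
\[
T_m(v):=\Sigma_m^\dag\big(\xi-\xi^{[m]}+A_mv+R(v)-R^{[m]}(v)\big),\qquad w^0:=v^0,\qquad w^{t+1}:=T_m(w^t).
\]
The sequence $(w^t)$ is $\cF_m$-measurable. On the $\cF_m$-measurable event $\{|\cR_m|\le2n\}$, which contains $\cE$, apply Lemma~\ref{lem:bernstein} conditionally to sums over $\cR_m$. The matrix summands have norm at most $C(1+\eps_r^2)/n$, and their products with $w^t$ have $\ell_2$-norm at most $C(1+\eps_r^2)\|w^t\|_\infty/n$. We obtain
\begin{equation}\label{eq:loo}
\|\hS-\Sigma_m\|+\|A-A_m\|\le C\delta,\qquad
\|(\hS-\Sigma_m)w^t\|_2+\|(A-A_m)w^t\|_2\le C\delta\|w^t\|_\infty .
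\end{equation}
By a union bound, $\cE$ and \eqref{eq:loo} hold for all $m$ and all $t\le N$, except with probability $CN^3e^{-\ell}\le N^{-D-1}$. We work on this event.

The proof of \eqref{eq:hessian} also applies to $\Sigma_m-A_m-\nabla(R-R^{[m]})$, by \eqref{eq:loo} and because $A_m+\nabla(R-R^{[m]})\succeq0$. Thus $T_m$ is a $(1-\gamma/400)$-contraction in $\|\cdot\|_{\Sigma_m}$, and $\frac12\Pi\preceq\Sigma_m\preceq2\Pi$.

\textbf{Part II: comparison of the sequences.}
The recursion for $v^t$ can be written as
\begin{equation}\label{eq:perturbed}
\begin{aligned}
\Sigma_mv^{t+1}&=\xi-\xi^{[m]}+A_mv^t+R(v^t)-R^{[m]}(v^t)+f^t,\\
f^t&:=\xi^{[m]}+R^{[m]}(v^t)+(A-A_m)v^t-(\hS-\Sigma_m)v^{t+1}.
\end{aligned}
\end{equation}
That is, $v^{t+1}=T_m(v^t)+\Sigma_m^\dag f^t$. Define
\[
M:=\max_{t\le N}\frac{\|v^t\|_\infty}{\omega_t},\qquad
\Delta_m:=\max_{t\le N}\frac{\|v^t-w^t\|_2}{\omega_t},\qquad
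\Phi_m:=\max_{t<N}\frac{\|f^t\|_2}{\omega_t}.
\]
Since $\omega_s\le q^{s-t}\omega_t$ for $s\le t$,
\begin{equation}\label{eq:geom}
\sum_{s<t}(1-\lambda)^{t-1-s}\omega_s\le2\omega_t/\lambda\qquad\text{for }\lambda\in[\gamma/400,1].
\end{equation}
The contraction property of $T_m$ therefore gives $\Delta_m\le C\Phi_m/\gamma$. In the other direction, write $v^t=w^t+(v^t-w^t)$ in the last two terms of $f^t$. Lemma~\ref{lem:event}, \eqref{eq:loo} and $\sqrt{\gamma_m}\,\delta\le2\gamma_m\tau_0$ give
\[
\Phi_m\le C\gamma_m+C\kappa\gamma_mM+C\delta(M+\Delta_m).
\]
As $\delta\le\kappa^2\gamma$, the term with $\Delta_m$ can be absorbed, and $\Phi_m\le C\gamma_m(1+\kappa M)$.

\textbf{Part III: the $m$th coordinate.}
Let $\pi_m:=\frac{d|\cR_m|}{(d-1)n}\ge\frac12$. For $v\in\cH$, Lemma~\ref{lem:scalar}(a) gives
\[
(\Sigma_mv)_m=\pi_mv_m,\qquad(A_mv)_m=\pi_m\big(v_m-(\cI v)_m\big).
\]
The $m$th entries of $\xi-\xi^{[m]}$ and $R-R^{[m]}$ vanish. So row $m$ of \eqref{eq:perturbed} reads
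\[
v_m^{t+1}=(1-\cI_{mm})v_m^t+\frac1d\sum_{j\ne m}J(\mu_{mj})v_j^t+\frac{f^t_m}{\pi_m},
\qquad\text{where }\tfrac23\gamma_m\le\cI_{mm}\le1 .
\]
By Lemmas~\ref{lem:geometry} and~\ref{lem:contraction}, the middle term has absolute value at most
\[
\frac{C\gamma_m}{d\gamma}\sum_j\gamma_j|v_j^t|\le\frac{C\gamma_m}{\sqrt{d\gamma}}\|v^t\|_\Gamma\le C\gamma_m\omega_t .
\]
Hence $|v_m^{t+1}|\le(1-\frac23\gamma_m)|v_m^t|+C\gamma_m(1+\kappa M)\omega_t$ for $t<N$. By \eqref{eq:geom}, $|v_m^t|\le C(1+\kappa M)\omega_t$. Maximizing over $m$ and $t$ gives $M\le C(1+\kappa M)$, so $M\le2C$ for small $\kappa$.

It remains to treat $t\ge N$. Since $N\gamma\ge\ell/\kappa^4$, we have $q^N\le N^{-2}$. Lemma~\ref{lem:contraction} then gives $\|v^t-\hat v\|_2\le CN^{-2}\sqrt d\le\tau_0$ for $t\ge N$. Thus $\|v^t\|_\infty\le\|v^N\|_\infty+2\tau_0\le C\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
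Take $c_0:=\min\{\kappa^2,1/800\}$ and $v^0:=\theta^{(0)}-\theta^*$. Proposition~\ref{prop:loo} gives $\|v^t\|_\infty\le2C\kappa^2\sqrt\gamma$, and we now fix $\kappa$ so small that this is at most $\eta/2$. By \eqref{eq:agree} and induction, $\theta^{(t)}=\theta^*+v^t$ for all $t$. The limit $\hat\theta:=\theta^*+\hat v$ satisfies $\|\hat v\|_\infty\le C\tau_0$, so it lies in the stated ball if $C_0$ is large. Uniqueness and the $\ell_2$ bound follow from \eqref{eq:agree} and Lemma~\ref{lem:contraction}. Finally, $\tau_0\le\sqrt{D+6}\,\tau$.
\end{proof}

\subsection{Sharp results at every noise level}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Lemma~\ref{lem:geometry} gives $\|\cI^\dag\|\le C/\gamma$. Also $\tr(\cI^\dag)\ge(d-1)^2/\tr(\cI)\ge cd/\gamma$. Hence $V\asymp d/(n\gamma)$. Let
\[
u:=\cI^\dag\xi=\sum_ru_r,\qquad u_r:=\frac1ns_r\cI^\dag x_r .
\]
The $u_r$ are i.i.d.\ and centered, $u$ has covariance $\cI^\dag/n$, and
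\begin{equation}\label{eq:ur}
\|u_r\|_2\le C\rho_r(1+\eps_r^2)/(n\gamma).
\end{equation}
Therefore $\E\|u\|_2^2=V$ and $\Var\|u\|_2^2\le2\|\cI^\dag/n\|_F^2+N\E\|u_1\|_2^4\le CV^2/d$. So $\|u\|_2^2/V\to1$ in probability.

On $\cE$, strong convexity gives $\|\hat v-u\|_2\le200\|\nabla F(u)\|_2/\gamma$. Since $n\gamma^2\to\infty$, it suffices to show
\begin{equation}\label{eq:grad}
\E\big[\|\nabla F(u)\|_2^2\,\bone_{\cE}\big]\le CV/n .
\end{equation}
We have $\nabla F(u)=(\hS-A-\cI)u-R(u)$. We use twice that on $\cE$, for any scalars $c_r$,
\begin{equation}\label{eq:cs}
\Big\|\frac1n\sum_rc_rx_r\Big\|_2^2\le\frac{\|\hS\|}n\sum_rc_r^2\le\frac2n\sum_rc_r^2 .
\end{equation}

\textbf{The linear term.}
Write $\hS-A-\cI=\sum_rG_r$ with $G_r:=\frac1n(1-a_r)x_rx_r^\top-\cI/N$. These matrices are centered, and $\|\sum_r\E G_r^2\|\le C/n$. In the sum $\sum_{r\ne r'}G_ru_{r'}$, terms with different sets $\{r,r'\}$ are uncorrelated. Its second moment is thus at most $2\sum_{r\ne r'}\E\|G_ru_{r'}\|_2^2\le CV/n$. The diagonal part is
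\[
\sum_rG_ru_r=\frac1n\sum_r(1-a_r)(x_r^\top u_r)x_r-\frac{\cI u}N .
\]
By \eqref{eq:ur} and \eqref{eq:cs}, its second moment on $\cE$ is at most $Cd\gamma/(n\gamma)^2+2V/N^2\le CV/n$.

\textbf{The remainder.}
Fix $x=e_i-e_j$. Lemma~\ref{lem:scalar} gives $\E[s_r^4\mid x_r]\le C\,\E[s_r^2\mid x_r]$, so $\E(x^\top u_r)^4\le C(n\gamma)^{-2}\E(x^\top u_r)^2$. Since $\sum_r\E(x^\top u_r)^2\le C/(n\gamma)$, it follows that $\E(\sum_{r\ge2}x^\top u_r)^4\le C(n\gamma)^{-2}$. Together with \eqref{eq:ur}, this gives
\[
\E[(x_1^\top u)^4\mid x_1,\eps_1]\le C(1+\eps_1^8)(n\gamma)^{-2}.
\]
By Lemma~\ref{lem:scalar}(c), $|R_r(w)|\le C(\rho_r+\eta)(1+\eps_r^4)w^2$ for all $w$. So \eqref{eq:cs} yields $\E[\|R(u)\|_2^2\bone_\cE]\le Cd\gamma/(n\gamma)^2\le CV/n$. This proves \eqref{eq:grad}.
\end{proof}

\subsection{Initialization}

We first treat small $\gamma$, where most of the points form a cluster at the scale of the noise. Let $\psi(y):=1-\sqrt2\,e^{-y^2/2}$. This function is bounded, and in the notation of Lemma~\ref{lem:scalar},
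\begin{equation}\label{eq:psi}
\E\psi(Y)=1-e^{-\mu^2/4}\in[\rho^2/5,\ \rho^2].
\end{equation}

\begin{lemma}\label{lem:coarse}
Suppose that $\gamma\le1/100$ and that $\delta/\gamma$ is sufficiently small. There is an estimator $\tilde\theta\in\cH$, computed from one leading eigenvector and $\mathrm{poly}(N)$ further operations, such that $\dist_\infty(\tilde\theta,\theta^*)\le C\sqrt\delta$ with probability at least $1-N^{-D-1}$.
\end{lemma}

\begin{proof}
Split the sample into four parts of size $\lfloor N/4\rfloor$. In this proof $n$ refers to one part, which changes only constants. Step $k$ uses part $k$ and is analyzed conditionally on the earlier parts. We apply Lemma~\ref{lem:bernstein} $O(d)$ times, which gives the stated probability.

\textbf{Step 1: a cluster.}
Let $S$ consist of the $\lceil d/2\rceil$ indices $i$ with the smallest values of $\frac1n\sum_{r\in\cR_i}\psi(y_r)$. By \eqref{eq:psi}, each value is within $C\delta\le\gamma$ of the interval $[\gamma_i/5,\gamma_i]$. More than half of the indices have $\gamma_i\le2\gamma$, so $\gamma_i\le20\gamma$ on $S$. Lemma~\ref{lem:geometry} then gives $\rho_{ij}^2\le80\gamma<1$ for $i,j\in S$. Define
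\[
\alpha_i:=\theta_i^*-\frac1{|S|}\sum_{j\in S}\theta_j^*\quad(i\le d),\qquad m_2:=\frac1{|S|}\sum_{j\in S}\alpha_j^2 .
\]
Then $|\alpha_j|\le1$ for $j\in S$.

\textbf{Step 2: magnitudes.}
Each $i$ is compared with $S\setminus\{i\}$ in at least $n/8$ samples, as the expected number is at least $n/4$. Let $q_i$ be the average of $y_r^2-1$ over these samples, multiplied by $1-1/|S|$ if $i\in S$. Given which samples these are, $q_i$ has mean $\alpha_i^2+m_2$, and $|y_r^2-\alpha_i^2|\le C(1+|\alpha_i|)(1+\eps_r^2)$ for each of them. Hence $|q_i-\alpha_i^2-m_2|\le C\delta(1+|\alpha_i|)$. In particular, $\hat m_2:=\frac1{2|S|}\sum_{j\in S}q_j$ is within $C\delta$ of $m_2$. Put $h_i:=\sqrt{(q_i-\hat m_2)_+}$. Considering $|\alpha_i|\le1$ and $|\alpha_i|>1$ separately, we find
\[
\big|h_i-|\alpha_i|\big|\le\zeta:=C\sqrt\delta\qquad\text{for all }i.
\]

\textbf{Step 3: most signs.}
Let $\chi_i\in\{\pm1\}$ be the sign of $\alpha_i$, and set $\phi_i:=\min\{h_i,1\}$, $w_i:=\chi_i\phi_i$ and $\lambda:=\|w\|_2^2/d$. Since $\rho_{ij}\le\phi_i+\phi_j+2\zeta$, we have $\sqrt\gamma\le2\sqrt\lambda+2\zeta$. So $\lambda\ge\gamma/16$, and $\zeta/\sqrt\lambda$ is as small as we wish.

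For a small constant $c$, the set of $t\in[0,1]$ with $|\sin(th_i)|<c\phi_i$ has measure at most $1/3$. Therefore
\[
Z_{ij}:=\int_0^1\sin^2(th_i)\sin^2(th_j)\,dt\ge c\,\phi_i^2\phi_j^2 .
\]
For a sample $r$ comparing $i$ and $j$, draw $t_r$ uniformly from $[0,1]$ and set
\[
U_r:=\frac{\phi_i\phi_j}{Z_{ij}}\sin(t_rh_i)\sin(t_rh_j)\Big[e^{t_r^2/2}\cos(t_ry_r)-\cos(t_rh_i)\cos(t_rh_j)\Big],
\]
with $U_r:=0$ if $\phi_i\phi_j=0$. Since $|\sin(t_rh_i)|\le\phi_i$, we have $|U_r|\le C$.

Given $x_r$ and $t_r$, the first term in brackets has mean $\cos(t_r\mu_{ij})$. Replacing $\mu_{ij}=\alpha_i-\alpha_j$ by $\chi_ih_i-\chi_jh_j$ changes this cosine by at most $2\zeta(\phi_i+\phi_j+2\zeta)$. After the replacement, the bracket equals $\chi_i\chi_j\sin(t_rh_i)\sin(t_rh_j)$. Thus
\[
\E[U_r\mid x_r]=w_iw_j+E_{ij},\qquad|E_{ij}|\le C\zeta(\phi_i+\phi_j+\zeta).
\]
With $E_{ii}:=0$, the matrix
\[
M:=\frac1n\sum_rU_r(e_{i_r}e_{j_r}^\top+e_{j_r}e_{i_r}^\top)+\frac1d\diag(\phi_1^2,\dots,\phi_d^2)
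\]
has mean $(ww^\top+E)/d$. Consequently $\|M-ww^\top/d\|\le C\delta+\|E\|_F/d\le C\zeta\sqrt\lambda$. Scale a leading eigenvector of $M$ to have norm $\|\phi\|_2$, clip its entries to $[-1,1]$, and call the result $\hat w$. The Davis--Kahan theorem gives $\dist_2(\hat w,w)\le C\zeta\lambda^{-1/2}\|w\|_2$, as clipping does not increase the distance to $\pm w$. Up to a global sign, which we take to be positive, we get $\hat w^\top w\ge d\lambda/2$. Also $\|\hat w\|_2^2\le d\lambda$.

\textbf{Step 4: all relevant signs.}
Form $M'$ like $M$, from the last part of the sample. By Lemma~\ref{lem:bernstein} with $\nu=\lambda$, each $(M'\hat w)_i$ is within $C(\sqrt\lambda\,\delta+\delta^2)\le C\zeta\lambda$ of its mean. Moreover, $|(E\hat w)_i|/d\le C\zeta(\phi_i\sqrt\lambda+\lambda)$. Hence
\[
\chi_i(M'\hat w)_i\ge\phi_i\lambda/2-C\zeta\phi_i\sqrt\lambda-C\zeta\lambda\ge\lambda(\phi_i/4-C\zeta).
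\]
So $(M'\hat w)_i$ has sign $\chi_i$ unless $h_i=\phi_i\le4C\zeta$. In both cases, $\sign((M'\hat w)_i)\,h_i$ is within $O(\zeta)$ of $\alpha_i$. Let $\tilde\theta$ be the centered version of this vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
For $k\ge0$, define the \emph{level-$k$ sample} by adding independent $\cN(0,4^k-1)$ noise to each $y_r$. It follows \eqref{eq:model} with noise level $2^k$. Let $\gamma^{(k)}$, $\hat Q_k$ and $\hat\theta_k$ be the corresponding versions of $\gamma$, $\hat Q$ and $\hat\theta$, and put $\varrho_k:=2^k\sqrt{\gamma^{(k)}}$. We have $\gamma^{(k)}/4\le\gamma^{(k+1)}\le\gamma^{(k)}$, and so $\varrho_{k+1}\le2\varrho_k$. Let $\hat\gamma^{(k)}$ be the average of $\psi(y/2^k)$ over the level-$k$ responses $y$, and put $\hat\varrho_k:=2^k\sqrt{(\hat\gamma^{(k)})_+}$. The algorithm is as follows.
\begin{enumerate}
\item Let $k_0$ be the first $k$ with $\hat\gamma^{(k)}\le1/600$. Compute $\tilde\theta$ by applying Lemma~\ref{lem:coarse}, after rescaling, to the level-$k_0$ sample.
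\item For $k=k_0,\dots,0$, let $P_k$ be the $\|\cdot\|_{\hS}$-projection onto $\cB_k:=\{\theta\in\cH:\|\theta-\tilde\theta\|_\infty\le\kappa\hat\varrho_k/5\}$, and replace $\tilde\theta$ by $(P_k\circ\hat Q_k)^N(\tilde\theta)$. Return the final $\tilde\theta$ as $\theta^{(0)}$.
\end{enumerate}

Let $k_1$ be the first $k$ with $\gamma^{(k)}\le1/1200$. This index is deterministic, $k_1\le CB$, and $\gamma^{(k)}\ge\gamma/4800$ for $k\le k_1$. Take $C_0$ large. By a union bound, with probability at least $1-BN^{-D}$ the following hold for all $k\le k_1$:
\begin{itemize}
\item $\gamma^{(k)}/6\le\hat\gamma^{(k)}\le2\gamma^{(k)}$, by \eqref{eq:psi} and Hoeffding's inequality;
\item if $\gamma^{(k)}\le1/100$, the level-$k$ estimator of Lemma~\ref{lem:coarse} has error at most $\kappa\varrho_k/30$;
\item $\|\hat\theta_k-\theta^*\|_\infty\le\kappa\varrho_k/200$, by Proposition~\ref{prop:loo};
\item $\hat Q_k$ is $(1-\gamma^{(k)}/400)$-Lipschitz for $\|\cdot\|_{\hS}$ on $\cB_k^*:=\{\theta\in\cH:\|\theta-\theta^*\|_\infty\le\kappa\varrho_k/2\}$, by \eqref{eq:agree} and Lemma~\ref{lem:contraction}.
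\end{itemize}
Then $k_0\le k_1$ and $\gamma^{(k_0)}\le1/100$. Since each $\hat Q_k$ is odd, we may assume that the first $\tilde\theta$ approximates $\theta^*$ rather than $-\theta^*$.

Suppose that stage $k$ starts with $\|\tilde\theta-\theta^*\|_\infty\le\kappa\varrho_k/30$. As $\varrho_k/3\le\hat\varrho_k\le2\varrho_k$, we have $\hat\theta_k\in\cB_k\subset\cB_k^*$. So $P_k\circ\hat Q_k$ is a contraction of $\cB_k$ with fixed point $\hat\theta_k$. Because $(1-\gamma^{(k)}/400)^N\le N^{-3}$, the stage ends with $\|\tilde\theta-\hat\theta_k\|_2\le\kappa\varrho_kN^{-2}$. For $k\ge1$, this gives $\|\tilde\theta-\theta^*\|_\infty\le\kappa\varrho_k/60\le\kappa\varrho_{k-1}/30$, and the induction continues.

At the end, $\|\theta^{(0)}-\hat\theta\|_2\le\kappa\varrho_0N^{-2}$. The $\|\cdot\|_{\hS}$-ball centered at $\hat\theta$ and passing through $\theta^{(0)}$ lies in $\cB_0^*$. Unconstrained EM contracts this ball, which proves the theorem.
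\end{proof}

\subsection{Sample covariance and the basin under separation}

In this subsection, constants may depend on $D$.

\begin{lemma}\label{lem:inverse}
If $N\ge C_2d\log N$ and $\|\hS-\Pi\|\le C\delta$, then $\|\hS^\dag\|_\infty\le C'L$.
\end{lemma}

\begin{proof}
The matrix $P:=I-\hS/(1+C\delta)$ has nonnegative entries and unit row sums. Its spectral norm on $\cH$ is at most $2C\delta\le(N/(d\log N))^{-1/4}$ for large $C_2$. On $\cH$ we have $\hS^\dag=(1+C\delta)^{-1}\sum_{k\ge0}P^k$, so $\|\hS^\dag\|_\infty\le\sum_{k\ge0}\min\{1,\sqrt d\,(2C\delta)^k\}\le C'L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\Delta:=c_2\beta/L\ge1$. Since $\gamma\ge1/7$, we may assume that $\cE$ holds and that $\|\hat\theta-\theta^*\|_\infty\le1/2$. It suffices to prove $\|\hat Q(\theta)-\hat\theta\|_\infty\le\frac12\|\theta-\hat\theta\|_\infty$ whenever $\|\theta-\hat\theta\|_\infty\le2\Delta$.

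Put $t:=x_r^\top\theta$ and $\hat t:=x_r^\top\hat\theta$, so that $|\hat t-\mu_r|\le1$ and $|t-\mu_r|\le5\Delta$. We claim that
\[
|g(y_r,t)-g(y_r,\hat t)|\le k_r|t-\hat t|,\qquad k_r:=C(1+\eps_r^2)\min\{1,\Delta^2/\mu_r^2\}.
\]
By symmetry, let $\mu_r\ge0$. If $\mu_r\le2$, use $a\le y_r^2$. If $\mu_r>2$ and $t\ge\mu_r/4$, use $a(y_r,u)\le u^{-2}\le16/\mu_r^2$ for $u$ between $t$ and $\hat t$. In the remaining case, $\mu_r\le7\Delta$ and $|t-\hat t|\ge\mu_r/4$, so the difference quotient is at most $8|y_r|/\mu_r\le8+4|\eps_r|$. This proves the claim.

Let $h_i:=\frac1n\sum_{r\in\cR_i}k_r$. Then $f:=\hS(\hat Q(\theta)-\hat\theta)$ satisfies $|f_i|\le2h_i\|\theta-\hat\theta\|_\infty$. Separation gives $\frac1d\sum_{j\ne i}\min\{1,\Delta^2/\mu_{ij}^2\}\le4\Delta/\beta$. By Lemma~\ref{lem:bernstein},
\[
\|h\|_\infty\le C(\Delta/\beta+\delta^2).
\]
Write $\hS=\Lambda-W$, where $\Lambda$ is the diagonal part. From $f=\hS\Lambda^{-1}f+W\Lambda^{-1}f$, we get $W\Lambda^{-1}f\in\cH$ and $\hS^\dag f=\Pi\Lambda^{-1}f+\hS^\dag W\Lambda^{-1}f$. By Lemma~\ref{lem:inverse},
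\begin{equation}\label{eq:sep}
\|\hat Q(\theta)-\hat\theta\|_\infty\le C\big(\|h\|_\infty+L\|Wh\|_\infty\big)\|\theta-\hat\theta\|_\infty .
\end{equation}

If $n\ge\sqrt d$, then $L\le C$, and we use $\|Wh\|_\infty\le2\|h\|_\infty$.

Suppose that $n<\sqrt d$. Some pair is sampled at least $k$ times with probability at most $d^2(n/d)^k$. As $N\le d^{3/2}$, we may therefore assume that $W_{ij}\le C/n$ for all $i,j$. Now
\[
(Wh)_i=\frac1n\sum_rk_r(W_{i\,i_r}+W_{i\,j_r}).
\]
The terms with $r\in\cR_i$ contribute at most $Ch_i/n$. Condition on $\cR_i$ and the samples in it. The remaining pairs are independent and uniform among pairs avoiding $i$, and only those touching one of the at most $2n$ neighbors of $i$ contribute. Their contribution has mean at most $C\Delta/\beta$. Lemma~\ref{lem:bernstein} with $K=C/n$ and $\nu=Cn\Delta/\beta$ then gives $\|Wh\|_\infty\le C(\Delta/\beta+\delta^2/n)$. Note also that $L\le\ell\le n$.

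In both cases, the factor in \eqref{eq:sep} is at most $C(c_2+\delta^2)$. This is at most $1/2$ for small $c_2$ and large $C_2$.
\end{proof}

\appendix

\section{Probability tools}

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $X_r$ be independent random symmetric $k\times k$ matrices such that $\sum_r\E|X_r|^p\preceq p!\,K^p\nu\,n^{1-p}I$ for all integers $p\ge2$, where $|X|:=(X^2)^{1/2}$. With $\delta=\sqrt{\ell/n}$, we have
\[
\Big\|\sum_r(X_r-\E X_r)\Big\|\le K(2\sqrt\nu\,\delta+\delta^2)
\]
with probability at least $1-2ke^{-\ell}$. The same bound holds for vectors in $\R^{k-1}$ with the $\ell_2$-norm, provided that $\sum_r\E\|X_r\|_2^p\le p!\,K^p\nu\,n^{1-p}$.
\end{lemma}

\begin{proof}
This is a version of Theorem~6.2 of \citet{Tropp} with uncentered moments. Lemma~3.4 there states that $\E\tr\exp(\sum_rY_r)\le\tr\exp(\sum_r\log\E e^{Y_r})$ for independent symmetric $Y_r$. Apply it to the matrices $\lambda X_r$ and the constant matrix $-\lambda\sum_r\E X_r$, and use $\log M\preceq M-I$. For $|\lambda|<n/K$, this gives
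\[
\E\tr e^{\lambda\sum_r(X_r-\E X_r)}\le k\exp\Big(\frac{\lambda^2K^2\nu/n}{1-|\lambda|K/n}\Big),
\]
and the Chernoff bound finishes the proof. For vectors, use the symmetric dilation.
\end{proof}

\begin{lemma}[van Trees inequality; \citealp{VT}, see also \citealp{GL}]\label{lem:vt}
Consider a smooth model with Fisher information $\mathcal J(w)$. Let $w$ have independent coordinates with density $h^{-1}\cos^2(\pi w_i/2h)$ on $[-h,h]$. Then every estimator $\tilde w$ satisfies
$\E(\tilde w-w)(\tilde w-w)^\top\succeq(\E\mathcal J(w)+\pi^2h^{-2}I)^{-1}$.
\end{lemma}

\section{Local minimax lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Again take $\sigma=1$.

(a) For each of the at least $d/2$ indices $i$ with $\gamma_i\le2\gamma$, let $\theta^i:=\theta^*+h\Pi e_i$. Since $2\|\theta^*\|_\infty\ge\sqrt\gamma\ge3h$, we have $\dist_\infty(\theta^i,\theta^j)=h$ for $i\ne j$. Only pairs containing $i$ change their law, so Lemma~\ref{lem:scalar}(d) gives
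\[
\KL(\p_{\theta^i}\|\p_{\theta^*})\le Cnh^2(\gamma_i+h^2)\le C'nh^2\gamma\le\tfrac1{10}\log d
\]
for small $c$. By Fano's inequality, any test among the $\theta^i$ has average error probability at least $1-(\frac1{10}\log d+\log2)/\log(d/2)$. This is at least $1/2$ for $d\ge d_0$.

(b) Let $h:=K/\sqrt{n\gamma}\le\sqrt\gamma/K$ with $K\ge5$. Let $\theta=\theta^*+\Pi w$, with $w$ as in Lemma~\ref{lem:vt}. Change the sign of $\tilde\theta$ so that $\tilde\theta^\top\theta^*\ge0$, and let $\bar\theta$ be its projection onto the convex set $\theta^*+\Pi[-h,h]^d$. Then $\|\bar\theta-\theta\|_2\le\min\{\|\tilde\theta-\theta\|_2,2h\sqrt d\}$. Since $\|\theta^*\|_2^2\ge d\gamma/2$, we also have $\|\tilde\theta+\theta\|_2\ge\|\theta^*\|_2-h\sqrt d\ge2h\sqrt d$. Therefore
\[
\|\bar\theta-\theta\|_2^2\le\min\{\dist_2(\tilde\theta,\theta)^2,\ CK^2V\}.
\]
Let $\cI_\theta$ be the matrix $\cI$ evaluated at $\theta$. By Lemmas~\ref{lem:scalar}(d) and~\ref{lem:geometry},
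\[
\cI_\theta-\cI\preceq Ch\diag(\sqrt{\gamma_i}+h)\preceq(C'/K)\,\Gamma .
\]
On $\cH$, it follows that $n\E\cI_\theta+\pi^2h^{-2}I\preceq(1+C/K)\,n\cI$. Both sides preserve $\cH$. Taking the trace over $\cH$ in Lemma~\ref{lem:vt}, we obtain
\[
\E\|\bar\theta-\theta\|_2^2\ge V/(1+C/K)\ge(1-\varepsilon/2)V
\]
for large $K$. This proves the bound in expectation. As the loss of $\bar\theta$ is at most $CK^2V$, it is at least $(1-\varepsilon)V$ with probability at least $p:=\varepsilon/(2CK^2)$.
\end{proof}

\section{Proofs for the examples}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let $O:=\{d-k+1,\dots,d\}$, and call a sample \emph{crossing} if exactly one of its indices lies in $O$. Write $\bar Q(\theta)=f+f'$, where $f$ collects the crossing samples. Crossing samples have $\big||y_r|-R\big|\le1+|\eps_r|$, and the others have $|y_r|\le1+|\eps_r|$.

Here $\delta\to0$ and $L=O_\alpha(1)$. By Lemma~\ref{lem:bernstein}, with probability $1-o(1)$, each $i\in O$ has $(1+o(1))n$ crossing samples, $\|\hS^\dag-\Pi\|=o(1)$, and, uniformly in $\theta$,
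\[
\|f'\|_\infty\le C,\qquad\|f\|_2\le CkR,\qquad\max_{j\notin O}|f_j|=o(1).
\]
Lemma~\ref{lem:inverse} then gives $\|\hat Q(\theta)-f\|_\infty\le C_\alpha$ for all $\theta$, where $C_\alpha$ does not depend on $k$ or $R$.

Call $i\in O$ \emph{high} for $\theta$ if $\theta_i-\theta_j\ge0.1$ in at least $3/4$ of its crossing samples $\{i,j\}$. The map $u\mapsto u\tanh(ut)$ is $2$-Lipschitz for every $t$. So a high index has
\[
f_i\ge(1-o(1))R\big(\tfrac34\tanh(R/10)-\tfrac14\big)-C .
\]
For $R$ large in terms of $\alpha$, we get $\hat Q(\theta)_i\ge R/4$, while $|\hat Q(\theta)_j|\le R/8$ for all $j\notin O$. In particular, $i$ is high for $\hat Q(\theta)$. The symmetric statements hold for \emph{low} indices.

With probability at least $1-2(0.9)^k$, before centering, one initial entry in $O$ exceeds $0.4$ and another is below $-0.4$. By the law of large numbers, these indices are high and low with probability $1-o(1)$. Their coordinates then differ by at least $R/2$ at all times $t\ge1$, whereas their true values differ by at most $1$.
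\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basin}]
Decreasing $\Delta$ slightly, we may assume that it is irrational. The point $\theta$ constructed below depends only on the design and has distinct entries. For each $d$ there are finitely many designs, so it suffices to treat the limit $\sigma=0$. In that limit, $\bar Q(\theta)=\frac1n\sum_r|x_r^\top\theta^*|\sign(x_r^\top\theta)x_r$.

Let $k:=\lfloor\log d/(4\log(2n))\rfloor$. With probability $1-o(1)$, the comparison multigraph has the following properties.
\begin{itemize}
\item Every degree is $(1+o(1))n$.
\item At every vertex, the empirical distribution function of $\theta^*$ over its neighbors is within $o(1)$ of that of the uniform law on $[-\frac12,\frac12]$.
\item The ball of radius $k+1$ around vertex $1$ is a tree.
\end{itemize}
The first two follow from $n\gg\log d$ and a union bound. The third holds because a breadth-first exploration of the ball meets a cycle with probability $O((2n)^{2k+3}/d)+o(1)=o(1)$.

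\emph{Mark} a vertex $b$ of the tree if its parent $a$ satisfies $0<\theta_b^*-\theta_a^*<\Delta$. Obtain $\theta$ from $\theta^*$ by subtracting $\Delta$ at the marked vertices and centering. Then $\|\theta-\theta^*\|_\infty\le\Delta$. The vector $v:=\hat Q(\theta)-\theta^*$ satisfies, at every vertex $a$,
\begin{equation}\label{eq:flow}
\sum_{b\sim a}(v_a-v_b)=\sum_{b\sim a}g_{ab},
\end{equation}
where $g_{ab}:=2(\theta_b^*-\theta_a^*)$ if $\theta$ and $\theta^*$ order $a$ and $b$ differently, and $g_{ab}:=0$ otherwise.

If $a$ is unmarked, its order is reversed with exactly its marked children. The average of $g_{ab}$ over its children is then nonnegative, and equals $\Delta^2+o(1)$ if $\theta_a^*\le\frac12-\Delta$. If $a$ is marked, the reversed children are those with $0<\theta_a^*-\theta_b^*<\Delta$, and the average is at least $-\Delta^2-o(1)$.

Walk down from the root $a_0=1$ by choosing uniformly random children $a_1,\dots,a_{k+1}$. For $j\ge1$, each of the events ``$a_j$ is marked'' and ``$\theta^*_{a_j}>\frac12-\Delta$'' has probability at most $\Delta+o(1)$. Separating the parent's term in \eqref{eq:flow} and averaging over the walk, we get for $1\le j\le k$ that
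\[
\E[v_{a_j}-v_{a_{j+1}}]\ge\Delta^2(1-3\Delta)-o(1)-C(1+\|v\|_\infty)/n .
\]
The sum of the left sides is at most $2\|v\|_\infty$, and $k/n\to0$. Hence $\|v\|_\infty\ge k\Delta^2/5$ for large $d$.
\end{proof}

\end{document}
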